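\documentclass{article}
\usepackage[text={130mm,220mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{Hadwiger's theorem for the $\infty$-norm\\ and other polyhedral norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Hadwiger's classification problem makes sense in any normed space, with
geodesic sets in the role of convex sets. Leinster proved that the
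continuous invariant valuations on $\ell_1^n$ form a space of dimension
$n+1$, and conjectured the same for $\ell_\infty^n$. We disprove the
conjecture: for $\ell_\infty^3$ the dimension is exactly $3$. The proof
rests on a theorem for all polyhedral norms. Restricted to convex sets, the
continuous invariant valuations form a finite-dimensional space, in which
degree $k$ occurs exactly when some subspace of codimension $k$ contains
every geodesic between its points. For $\ell_\infty^n$ this space has
dimension $3$ whenever $n\geq 2$. We also classify the valuations on the
$\ell_1$-sum of $\ell_2^a$ and $\ell_1^b$, extending both Hadwiger's theorem
and Leinster's.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Hadwiger's theorem~\cite{Had} says that the continuous, isometry-invariant
valuations on compact convex subsets of Euclidean $n$-space are the linear
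combinations of $n+1$ intrinsic volumes, one of each degree. In any normed
space $E$ one can replace the convex sets by the \emph{geodesic} sets, in
which any two points are joined by a distance-preserving path. The
continuous invariant valuations on compact geodesic sets form a vector space
$\Val(E)$.

Leinster~\cite[Theorem~5.4]{Lei} proved that $\Val(\ell_1^n)$ also has
dimension $n+1$. Its basis element of degree $k$ is the total volume of the
projections onto the $k$-dimensional coordinate subspaces. He observed that
$\Val(\ell_p^n)$ is infinite-dimensional for $p\in(1,2)\cup(2,\infty)$ and
$n\geq2$. He asked for a common generalization of the cases $p=1$ and $p=2$,
and conjectured that $\dim\Val(\ell_\infty^n)=n+1$ for all $n$.
Meckes~\cite{Mec} later identified Leinster's valuations, on convex sets,
with Holmes--Thompson intrinsic volumes, and raised again the question of
Hadwiger-type theorems for other norms. We know of no previous result on the
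conjecture beyond $n\leq2$, where $\ell_\infty^n$ is isometric to
$\ell_1^n$.

The conjecture is false. We prove (Theorem~\ref{thm:three}) that
\[
\dim\Val(\ell_\infty^3)=3.
\]
A basis consists of the Euler characteristic, the volume, and the total area
of the projections along the four diagonals of the cube. There is nothing in
degree $1$.

The reason applies to every polyhedral norm. Call a linear subspace a
\emph{flat} if it contains all geodesics between its points, and let
$\Res(E)$ be the space of restrictions of elements of $\Val(E)$ to convex
sets. Theorem~\ref{thm:poly} says that $\Res(E)$ is finite-dimensional, and
that it is nonzero in degree $k$ if and only if there is a flat of
codimension $k$. Under an independence condition on the flats, it has a
basis of projection volumes, indexed by the orbits of flats. The space
$\ell_1^n$ has one orbit in each dimension, which accounts for Leinster's
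answer. The space $\ell_\infty^n$ has only three orbits in all. So for every
$n\geq3$, there are no $\ell_\infty$-intrinsic volumes of degrees
$1,\ldots,n-2$: any candidate vanishes on all convex sets.

Passing from $\Res(E)$ to $\Val(E)$ is a separate problem. For $\ell_1^n$ it
is solved by approximating geodesic sets by unions of cubes. We extend that
method to $\ell_1$-sums, and find that $\Val(\ell_2^a\oplus_1\ell_1^b)$ has
dimension $(a+1)(b+1)$ for $a\neq1$ (Theorem~\ref{thm:sum}). This is one
common generalization of the cases $p=1$ and $p=2$. The space
$\ell_\infty^3$ needs a different argument, since every plane meets some
geodesic in a disconnected set. No argument can work for all norms: we
construct a non-polyhedral space carrying nonzero continuous valuations that
vanish on every convex set. We have not decided whether such valuations
exist on $\ell_\infty^n$ for $n\geq4$. For those $n$, therefore, we
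determine $\Res(\ell_\infty^n)$ but not $\Val(\ell_\infty^n)$.

Sections~\ref{sec:geo}--\ref{sec:Min} supply the tools: geodesic sets are
acyclic, projection volumes along flats are continuous, and adding a
suitable large polytope to a finite set makes it geodesic. The
classification theorems occupy Sections~\ref{sec:poly}--\ref{sec:three}, and
the non-polyhedral example is in Section~\ref{sec:exotic}.

\paragraph*{Conventions}
$E$ is a real normed space of finite dimension $n$; it is
\textbf{polyhedral} if its unit ball is a polytope. The set $\G(E)$ of
compact geodesic subsets carries the Hausdorff topology, with $\emptyset$
isolated. As in~\cite{Lei}, a \textbf{valuation} is a function
$\phi\colon\G(E)\to\R$ with $\phi(\emptyset)=0$ and
$\phi(X\cup Y)+\phi(X\cap Y)=\phi(X)+\phi(Y)$ whenever all four sets are in
$\G(E)$. We write $\Val^t(E)$ for the continuous translation-invariant
valuations, and $\Val(E)$ for those invariant under all isometries. We call
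$E$ \textbf{convexly determined} if the only element of $\Val^t(E)$
vanishing on convex sets is $0$. Volumes, orthogonality and $|\cdot|$ refer
to a fixed inner product invariant under the linear isometries.

\section{Geodesic sets}
\label{sec:geo}

We first describe geodesics in terms of the faces of the unit ball, and then
use this description to show that geodesic sets have trivial cohomology.

A \textbf{geodesic} is a distance-preserving path. A point $z$ is
\textbf{between} $x$ and $y$ if $\|y-x\|=\|y-z\|+\|z-x\|$, and
\textbf{strictly} so if $z\neq x,y$. By Menger's criterion
\cite[Theorem~2.6.2]{Pap}, a compact set is geodesic if it contains a point
strictly between any two of its distinct points. Hausdorff limits of compact
geodesic sets are geodesic, by the Arzel\`a--Ascoli theorem.

The \textbf{cones of $E$} are $\{0\}$ and the cones over the proper faces of
the unit ball. Its \textbf{extreme vectors} are the extreme points of the
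ball. If $y-x$ lies in a cone $C$ of $E$, then by the definition of a face,
\begin{equation}\label{eq:between}
z\text{ is between }x\text{ and }y\iff z-x\in C\text{ and }y-z\in C.
\end{equation}

\begin{defn}
A \textbf{flat} is a linear subspace that is a union of cones of $E$.
\end{defn}

By~\eqref{eq:between}, the flats are the subspaces that are cogeodesic in
the sense of~\cite{Lei}. A geodesic set meets each translate of a flat in a
geodesic set. In particular, it meets each line parallel to an extreme
vector in an interval.

\begin{example}\label{eg:flats}
The flats of $\ell_1^n$ are the coordinate subspaces. The flats of
$\ell_\infty^n$ are $\{0\}$, $\R^n$, and the \textbf{diagonals}, spanned by
the vectors $(\pm1,\ldots,\pm1)$. Indeed, a flat of dimension at least $2$
contains an edge of the cube, hence a standard basis vector, and such a
vector is interior to an $n$-dimensional cone.
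\end{example}

\begin{lemma}\label{lem:glue}
Let $A,B$ be closed sets with $A\cup B,\,A\cap B\in\G(E)$. Then $A$ and $B$
are geodesic. So is $A\cup B'$, for any $B'\in\G(E)$ with
$A\cap B\sub B'\sub B$.
\end{lemma}

\begin{proof}
Given a geodesic in $A\cup B$ with ends in $A$, replace the part between its
first and last visits to $B$ by a geodesic in $A\cap B$. Thus $A$ is
geodesic, and likewise $B$. A geodesic in $A\cup B$ from $x\in A$ to
$y\in B'$ passes through some $z\in A\cap B$; join $x$ to $z$ in $A$, and
$z$ to $y$ in $B'$.
\end{proof}

Write $\tilde H^*$ for reduced \v Cech cohomology with rational
coefficients, and call a nonempty compact space \textbf{acyclic} if this
vanishes. We use the Vietoris--Begle theorem in the following form, which
comes from the Leray spectral sequence~\cite{Bre}.
\begin{quote}
(V) Let $f\colon Y\to Z$ be a continuous surjection of compact metric spaces
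whose fibres have $\tilde H^i=0$ for $i<q$. Then
$f^*\colon\tilde H^q(Z)\to\tilde H^q(Y)$ is injective, and its image
consists of the classes vanishing on every fibre.
\end{quote}
The next result is comparable to a theorem of Brown~\cite{Bro} on the
different class of M-connected sets.

\begin{propn}\label{prop:acyclic}
Let $X\in\G(E)$ and $x,y\in X$. The compact space $\Gamma(x,y)$ of geodesics
in $X$ from $x$ to $y$ is acyclic, and so is $X$.
\end{propn}

\begin{proof}
Suppose that $0\neq\alpha\in\tilde H^q(\Gamma(x,y))$, with $q$ least over
all pairs $x,y$. Put $d=\|y-x\|$. For $\gamma\in\Gamma(x,y)$ and
$0\leq s\leq t\leq d$, call the set of geodesics agreeing with $\gamma$
outside $(s,t)$ a \emph{window} of length $t-s$. It is a copy of
$\Gamma(\gamma(s),\gamma(t))$. If $\alpha$ vanishes on a window then it
vanishes on a neighbourhood of it, hence on the windows of all nearby
triples $(\gamma,s,t)$. So by compactness there is a shortest window on
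which $\alpha\neq0$. Replacing $x$ and $y$, we may assume that $\alpha$
vanishes on every window shorter than $d$. Clearly $d>0$.

Let $p_A\colon\Gamma(x,y)\to A$ and $p_B\colon\Gamma(x,y)\to B$ be
restriction to $[0,\varepsilon]$ and to $[d-\varepsilon,d]$, where $A$ and
$B$ are the images. Let $C$ be the cone containing $y-x$ in its relative
interior. All the geodesics lie in $x+\operatorname{span}C$. So for small
$\varepsilon>0$ we have $\gamma'(d-\varepsilon)-\gamma(\varepsilon)\in C$
for all $\gamma,\gamma'\in\Gamma(x,y)$. Joining these two points in $X$
gives a geodesic that starts like $\gamma$ and ends like $\gamma'$. Thus
$(p_A,p_B)$ maps onto $A\times B$.

The fibres of $p_A$, $p_B$ and $(p_A,p_B)$ are shorter windows. By~(V),
$\alpha=p_A^*a=p_B^*b$ for some classes $a,b$, and these have the same
pullback to $A\times B$. Restricting to $A\times\{\text{point}\}$ gives
$a=0$, a contradiction.

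Finally, the constant-speed geodesics $[0,1]\to X$ starting at $x$ form a
compact contractible space. Evaluation at $1$ maps it onto $X$ with acyclic
fibres, so $X$ is acyclic by~(V).
\end{proof}

\section{Projection volumes}
\label{sec:proj}

Here we construct the valuations that appear in the classification. In
Sections \ref{sec:proj}--\ref{sec:poly}, $E$ is polyhedral. For a flat $L$
of codimension $k$, let $\pi_L$ be the orthogonal projection onto $L^\perp$,
and put
\[
V_L(X)=\Vol_k(\pi_LX).
\]
Thus $V_{\{0\}}$ is volume, and $V_E$ is the Euler characteristic $\chi$,
equal to $1$ on nonempty sets.

\begin{propn}\label{prop:proj}
$V_L\in\Val^t(E)$ for every flat $L$.
\end{propn}

\begin{proof}
Write $\pi=\pi_L$. If $X\cup Y$ is geodesic then its fibres under $\pi$ are
connected, so $\pi(X\cap Y)=\pi X\cap\pi Y$. Hence $V_L$ is a valuation. It
remains to prove continuity when $k\geq1$.

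For each cone $C$ of $E$, the set $C\cap L$ is a face of $C$, so $\pi C$ is
a polyhedral cone containing no line. There are finitely many cones, so
by~\eqref{eq:between} there is a constant $M$ such that
\begin{equation}\label{eq:M}
|\pi z-\pi x|\leq M|\pi y-\pi x|\quad\text{whenever $z$ is between $x$ and $y$.}
\end{equation}

We claim that there is an integer $m$ with the following property: if
$X\in\G(E)$ and every point of a cube $Q\sub L^\perp$ of side $m\delta$ is
within $\delta$ of $\pi X$, then $\pi X$ contains the centre $o$ of $Q$.

Rescale so that $\delta=1$ and $Q=[0,m]^k$. Choose an array of points
$x_a\in X$, for $a\in\{0,\ldots,m\}^k$, with $|\pi x_a-a|\leq1$. Let
$t\in Q$. Choose a constant-speed geodesic in $X$ between each pair of
entries adjacent in the first index. Concatenate these into paths
$[0,m]\to X$ and evaluate at $t_1$, obtaining an array with $k-1$ indices.
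Repeat with $t_2,\ldots,t_k$. The result is a point $e\in X$, and
\eqref{eq:M} gives $|\pi e-t|\leq M'$, where $M'$ depends only on $M$ and
$k$. Take $m>2M'$.

Let $Y$ be the compact space of points $t\in Q$ together with all the
choices of geodesics. The map $t\colon Y\to Q$ is a composite of $k$
surjections whose fibres are products of spaces $\Gamma(x,y)$, hence
acyclic. By~(V), $Y$ is acyclic, and $Y'=t^{-1}(\partial Q)\to\partial Q$
induces an isomorphism in cohomology. If $o\notin\pi X$, then
$t,\pi e\colon Y'\to L^\perp\setminus\{o\}$ are homotopic along straight
lines. But the first is nonzero on $\tilde H^{k-1}$ and the second factors
through $Y$. This proves the claim.

Now let $X^r\to X$ in $\G(E)$, and let $o$ be a Lebesgue density point of
$\pi X$. For small $\delta$, the cube of side $m\delta$ centred at $o$ lies
within $\delta/2$ of $\pi X$, so $o\in\pi X^r$ for large $r$. A point
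outside $\pi X$ is outside $\pi X^r$ for large $r$. Dominated convergence
gives $V_L(X^r)\to V_L(X)$.
\end{proof}

\section{Minkowski sums}
\label{sec:Min}

To restrict the possible valuations we need many non-convex geodesic sets.
The ones constructed here take the place of Leinster's pixellated sets.

Let $P$ be an $n$-dimensional polytope with facet inequalities
$u_i\leq h_i^0$. For any vector $h=(h_i)$, put
$P(h)=\{x: u_i(x)\leq h_i\text{ for all }i\}$.

\begin{defn}
$P$ is \textbf{adapted} if for each vertex of $P$ and each extreme vector
$v$, the numbers $u_i(v)$ belonging to the facets through that vertex are
all $\geq0$ or all $\leq0$.
\end{defn}

A zonotope with a generator parallel to each extreme vector is adapted. So
is any polytope whose normal fan refines that of an adapted polytope.

\begin{lemma}\label{lem:flex}
If $P$ is adapted, there is $\delta>0$ such that every finite union of
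polytopes $P(h)$ with $\max_i|h_i-h_i^0|\leq\delta$ is geodesic.
\end{lemma}

\begin{proof}
Let $\mu$ be the least nonzero value of $|u_i(v)|$, over all $i$ and all
extreme vectors $v$. By compactness there is $\eta>0$ such that whenever
$u_i(z)\leq h_i^0+\eta$ for all $i$, the facets with
$u_i(z)\geq h_i^0-\eta$ have a common vertex. Take $\delta\leq\eta$.

Given $x\in P(h)$ and $y\in P(h')$, it suffices to find a point of
$P(h)\cap P(h')$ between them. Write $y-x=\sum c_vv$, where $c_v\geq0$ and
$v$ runs over the extreme vectors in one cone. Put $z=(x+y)/2$ and
$\tau=\{i:u_i(z)\geq h_i^0-\eta\}$. Since $P$ is adapted, there are signs
$\sigma_v$ with $u_i(\sigma_vv)\leq0$ for all $i\in\tau$. Define
\[
w=z+\sum_v b_v\sigma_vv,\qquad b_v=\min\{c_v/2,\ 2\delta/\mu\}.
\]
By~\eqref{eq:between}, $w$ is between $x$ and $y$.

For $i\in\tau$ we have $u_i(w)=u_i(z)-\sum b_v|u_i(v)|$. This sum is either
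at least $|u_i(y-x)|/2$ or at least $2\delta$. In the first case
$u_i(w)\leq\min\{u_i(x),u_i(y)\}$, and in the second
$u_i(w)\leq h_i^0-\delta$. For $i\notin\tau$ we have
$u_i(w)\leq h_i^0-\eta+O(\delta)$, uniformly in $x$ and $y$, and this is at
most $h_i^0-\delta$ when $\delta$ is small. In every case
$u_i(w)\leq\min\{h_i,h_i'\}$.
\end{proof}

\begin{propn}\label{prop:formula}
Let $P$ be adapted and let $\phi$ be a continuous valuation. For every
nonempty compact set $X$ in a sufficiently small neighbourhood of $0$, the
set $X+P$ is geodesic and
\[
\phi(X+P)=\lim_{F\to X}\ \sum_{\emptyset\neq S\sub F}(-1)^{|S|-1}
\phi\bigl(P(h^0+m_S)\bigr),
\]
where $F$ runs over finite subsets of $X$ and $(m_S)_i=\min_Su_i$.
\end{propn}

\begin{proof}
The finite unions in Lemma~\ref{lem:flex} are closed under union and
intersection, so $\phi$ obeys inclusion-exclusion on them. Hence the sum is
$\phi(F+P)$. Now $F+P\to X+P$.
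\end{proof}

\section{A Hadwiger theorem for polyhedral norms}
\label{sec:poly}

We now analyse the restrictions of our valuations to convex sets. We use
three classical facts about a continuous translation-invariant valuation
$\phi$ on compact convex sets.
\begin{itemize}
\item It is a sum of homogeneous valuations of degrees $0,\ldots,n$. If it
has degree $k$, then $\phi(\sum\lambda_jK_j)$ is a homogeneous polynomial of
degree $k$ in the $\lambda_j\geq0$ (McMullen~\cite{McM}).
\item If it has degree $k$, it is a multiple of volume on each
$k$-dimensional subspace (Hadwiger~\cite{Had}).
\item If it has degree $k$, is even, and vanishes on each $k$-dimensional
subspace, then it is zero (Klain~\cite{Kla}).
\end{itemize}
Each homogeneous component is a linear combination of the dilates
$\phi(\lambda\,\cdot)$. Since dilations preserve $\G(E)$, the space
$\Res(E)$ is graded. Its elements are even, since $x\mapsto-x$ is an
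isometry.

We also use some standard facts about polytopes; see
\cite[Section~2.4]{Sch}. A small generic displacement of the facets of a
polytope yields a simple polytope $P$ with the same facet normals and a
finer normal fan. The vectors $h$ for which $P(h)$ has the normal fan of $P$
form an open convex cone, on which $P(h+h')=P(h)+P(h')$. By McMullen's
theorem, if $\phi$ has degree $k$ then $\phi(P(h))$ is a homogeneous
polynomial of degree $k$ on this cone.

Fix $1\leq k\leq n-1$ and $\phi\in\Val^t(E)$ whose restriction to convex
sets has degree $k$. Following Klain, consider
\[
f(x_1,\ldots,x_k)=\phi\bigl([0,x_1]+\cdots+[0,x_k]\bigr).
\]
This is continuous, and depends only on $\pm x_1\wedge\cdots\wedge x_k$.
Write $\y=(x_2,\ldots,x_k)$ and $N=\operatorname{span}\y$.

\begin{lemma}\label{lem:kinks}
For linearly independent $\y$, we have $f(\cdot,\y)=\sum_Hc_H|u_H|$. Here
the sum is over finitely many distinct hyperplanes $H=\ker u_H$, each
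$c_H\neq0$, and each $H$ is spanned by $N$ and some extreme vectors.
\end{lemma}

\begin{proof}
Take the zonotope generated by $x_2,\ldots,x_k$ and the extreme vectors, and
displace its facets to get a simple adapted polytope $P$. For convex $K$,
put
\[
\psi(K)=\sum_{J\sub\{2,\ldots,k\}}(-1)^{k-1-|J|}
\phi\Bigl(K+\sum_{j\in J}[0,x_j]\Bigr).
\]
Adding $[0,x_j]$ to $P(h)$ preserves the normal fan and translates $h$. So
$\psi(P(h))$ is a $(k-1)$-fold difference of a polynomial of degree $k$, and
has the form $c+\sum c_ih_i$.

Apply Proposition~\ref{prop:formula} to $X=[0,x_1]$ and each polytope
$P+\sum_{j\in J}[0,x_j]$. Since
$\sum_{\emptyset\neq S\sub F}(-1)^{|S|-1}\min_Su_i=\max_Fu_i$, we obtain
\[
\psi(P+[0,x_1])-\psi(P)=\sum_ic_i\max\{0,u_i(x_1)\}
\]
for small $x_1$. The left-hand side is the coefficient of
$\lambda_1\cdots\lambda_k$ in $\phi(P+\sum\lambda_j[0,x_j])$, which is
$f(x_1,\y)$. Averaging over $\pm x_1$ and rescaling gives
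$f(\cdot,\y)=\frac12\sum c_i|u_i|$.

Collect proportional terms and discard those that cancel. Each remaining
hyperplane is spanned by generators of the zonotope. Their union is the set
where $f(\cdot,\y)$ is not differentiable. This set is invariant under
translation by $N$, so each hyperplane contains $N$.
\end{proof}

Applying this lemma to subspaces of $E$ strengthens it.

\begin{lemma}\label{lem:flats}
For a dense set of $\y$, each hyperplane $H$ in Lemma~\ref{lem:kinks} is
$N\oplus L$ for some flat $L$ of codimension $k$.
\end{lemma}

\begin{proof}
Let $S$ be the union of the $(n-k)$-dimensional cones of $E$, and let
$\mathcal L$ be the set of their spans. For a dense set of $\y$, the spaces
$N+L$ with $L\in\mathcal L$ are distinct hyperplanes. Fix such a $\y$.

Let $x\in H\setminus N$ lie on none of the other hyperplanes of
Lemma~\ref{lem:kinks}. Choose $z\notin H$ and put $F=N+\R x+\R z$, a
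polyhedral space of dimension $k+1$. The restriction of $f(\cdot,\y)$ to $F$
is not differentiable at $x$. By Lemma~\ref{lem:kinks} for $F$, we have
$x\in N+\R v$ for some extreme vector $v$ of $F$. Let $C$ be the cone of $E$
with $v$ in its relative interior. Since $v$ is extreme in $F$, we have
$F\cap\operatorname{span}C=\R v$, so $\dim C\leq n-k$. Thus $\pm v\in S$ and
$x\in N+S$.

Such points $x$ are dense in $H$, and $N+S$ is closed, so $H\sub N+S$. Hence
$H=N\oplus L$ for exactly one $L\in\mathcal L$. If an $(n-k)$-dimensional
cone $C$ is not in $L$, then $N+C$ meets $H$ in a nowhere dense set. So $H$
is covered by the sets $N+C$ with $C\sub L$. Projecting along $N$ shows that
$L$ is a union of cones.
\end{proof}

\begin{defn}
$E$ has \textbf{independent flats} if, for every proper subspace $M$, the
flats that are hyperplanes in $M$ have linearly independent normals in $M$.
\end{defn}

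The space $\ell_1^n$ has independent flats. So does $\ell_\infty^n$, since
no three diagonals are coplanar: if $v\neq\pm w$ and $av+bw$ are all vectors
of signs, then $|a+b|=|a-b|$, so $ab=0$.

\begin{thm}\label{thm:poly}
Let $E$ be a polyhedral normed space.
\begin{enumerate}
\item The restrictions to convex sets of the elements of $\Val^t(E)$ form a
finite-dimensional space. In particular, $\dim\Res(E)<\infty$.
\item $\Res(E)$ is nonzero in degree $k$ if and only if $E$ has a flat of
codimension $k$.
\item If $E$ has independent flats, then the valuations $\sum_{L\in O}V_L$
form a basis of $\Res(E)$, where $O$ runs over the orbits of flats under the
linear isometries.
\end{enumerate}
\end{thm}

\begin{proof}
For~(1), fix a simple adapted polytope $P$, and let $\phi$ have degree $k$
on convex sets. If the polynomial $\phi(P(h))$ is zero, then
Proposition~\ref{prop:formula} gives $\phi(\lambda K+P)=0$ for convex $K$
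and small $\lambda$. The coefficient of $\lambda^k$ is $\phi(K)$. So each
graded piece embeds in a finite-dimensional space of polynomials.

Parts (2) and (3) are clear in degrees $0$ and $n$, so let
$1\leq k\leq n-1$. By Proposition~\ref{prop:proj}, each orbit of flats of
codimension $k$ gives a nonzero element of degree $k$. If there is no such
flat, then $f=0$ by Lemma~\ref{lem:flats} and continuity, and Klain's
theorem applies. This proves~(2).

For~(3), let $\phi$ be invariant and of degree $k$ on convex sets. Let $L$
range over the flats of codimension $k$, and put
$\omega_L(x_1,\ldots,x_k)=\det(\pi_Lx_1,\ldots,\pi_Lx_k)$, an irreducible
polynomial. Let $U$ be the dense open set of $\y$ for which the forms
$\omega_L(\cdot,\y)$ are nonzero and pairwise non-proportional. For
$\y\in U$ their absolute values are linearly independent. By
Lemma~\ref{lem:flats} and continuity,
\begin{equation}\label{eq:f}
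f(x,\y)=\sum_Lc_L(\y)\,|\omega_L(x,\y)|\qquad(x\in E,\ \y\in U)
\end{equation}
for unique functions $c_L$. We show that they are constant, which is trivial
if $k=1$.

Let $\Omega\sub E^k$ be the set where no $\omega_L$ vanishes.
By~\eqref{eq:f}, continuity and symmetry, $f$ is locally linear in each
variable on $\Omega$. So it agrees with a multilinear form on each component
of $\Omega$.

First, $c_L$ is locally constant. Given $\y^0\in U$, choose $x^0$ so that
only $\omega_L$ vanishes at $(x^0,\y^0)$. Near this point $f$ is given by
multilinear forms $f_\pm$ on the two sides of the smooth hypersurface
$\omega_L=0$, and $f_+-f_-=2c_L(\y)\omega_L$. The polynomial $f_+-f_-$
vanishes on an open piece of that hypersurface, so it is divisible by
$\omega_L$. Comparing degrees, $c_L$ is constant near $\y^0$.

Next we compare the components of $U$. If $\y\notin U$, then either some
$\pi_L\y$ has rank less than $k-1$, or $N+M\neq E$ for some $M=L+L'$ with
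$L\neq L'$. The first condition has codimension $2$. The second has
codimension $k-r$ when $M$ has codimension $r\geq1$; for $r=k-1$ it defines
an irreducible hypersurface, which determines $M$. Algebraic sets of
codimension $2$ do not disconnect. So it suffices to compare the values
$c_L^\pm$ on the two sides of one such hypersurface, at a smooth point
$\y^0$ satisfying none of the other conditions.

If $L\not\sub M$, then $\omega_L(\cdot,\y^0)$ is proportional to no other
$\omega_{L'}(\cdot,\y^0)$. Letting $\y\to\y^0$ from both sides
in~\eqref{eq:f} gives $c_L^+=c_L^-$. Now choose $x$ with
$(x,\y^0)\in\Omega$. As $f$ is a single multilinear form near this point,
\[
\sum_{L\sub M}\pm(c_L^+-c_L^-)\,\omega_L=0.
\]
Here $\omega_L$ is, up to sign, the exterior product of the volume form of
$M^\perp$ with the unit normal of $L$ in $M$. These products are independent
by hypothesis, so $c_L^+=c_L^-$ for all $L$.

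Thus the $c_L$ are constants, and Klain's theorem gives $\phi=\sum c_LV_L$
on convex sets. The coefficients are unique, so they are constant on orbits.
\end{proof}

\begin{cor}\label{cor:inf}
For every $n\geq2$, the space $\Res(\ell_\infty^n)$ has the basis
\[
\chi,\qquad \sum_{L\textup{ a diagonal}}V_L,\qquad \Vol_n.
\]
An element of $\Val(\ell_\infty^n)$ that is homogeneous of degree
$k\in\{1,\ldots,n-2\}$ vanishes on all convex sets, and is zero if it is
monotone.
\end{cor}

\begin{proof}
Combine Theorem~\ref{thm:poly} with Example~\ref{eg:flats}. For the last
assertion, squeeze a geodesic set between a point and a cube.
\end{proof}

\section{A Hadwiger theorem for $\ell_1$-sums}
\label{sec:sum}

Leinster's pixellation argument \cite[Sections 3 and 5]{Lei} can be run in
one coordinate, whatever the norm in the others. Let $E$ be any
finite-dimensional normed space, and give $E\oplus_1\R$ the norm
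$\|x\|+|t|$. Up to parametrization, its geodesics are the paths whose
$E$-component is a geodesic and whose height $t$ is monotone. Let $\pi$ be
the projection to $E$. If $X$ is geodesic, so is $\pi(X\cap(E\times I))$ for
each interval $I$. When $I=\{t\}$ we denote this set by $X_t$.

\begin{propn}\label{prop:sum}
The formula
\[
\phi(X)=\alpha(\pi X)+\int_\R\beta(X_t)\,dt
\]
defines an isomorphism $(\alpha,\beta)\mapsto\phi$ from $\Val^t(E)^2$ to
$\Val^t(E\oplus_1\R)$. If $E$ is convexly determined, so is $E\oplus_1\R$.
In particular, $\ell_1^n$ is convexly determined.
\end{propn}

\begin{proof}
Geodesic sets meet vertical lines in intervals, so the first term is a
valuation, and it is continuous. In the second term, $t\mapsto X_t$ is upper
semicontinuous, hence Borel, and $\beta$ is bounded on the geodesic subsets
of any ball, by compactness. So that term is a valuation too.

To see that it is continuous, let $X^r\to X$. The height function on $X$ has
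only countably many local extreme values. For any other $t$, each point of
$X$ at height $t$ has points of $X$ arbitrarily close above and below it.
Nearby points of $X^r$ are joined by short geodesics crossing height $t$.
Hence $X^r_t\to X_t$, and dominated convergence applies.

For $K\in\G(E)$ the formula gives
$\phi(K\times[0,s])=\alpha(K)+s\beta(K)$. This proves injectivity, and will
give the assertions on convex determination once surjectivity is known. For
arbitrary $\phi\in\Val^t(E\oplus_1\R)$, additivity and continuity show that
$\phi(K\times[0,s])$ is affine in $s$. So it remains to show that $\phi=0$
if it vanishes on all these products.

Given $X$ and $\lambda>0$, put $I_j=[j\lambda,(j+1)\lambda]$ and
$K_j=\pi(X\cap(E\times I_j))$. Every union of consecutive sets
$K_j\times I_j$ is geodesic. Indeed, given points in two different layers,
move each vertically within its layer into $X$ and join the results in $X$.
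Then replace the two end portions of this path by geodesics in the
corresponding products. Consecutive products meet in
$X_{j\lambda}\times\{j\lambda\}$, so $\phi(\bigcup_jK_j\times I_j)=0$. Let
$\lambda\to0$.
\end{proof}

Together with Theorem~\ref{thm:poly}(3), this recovers Leinster's theorem.
To go further, let $X\sub\R^a\times\R^b$, $S\sub\{1,\ldots,b\}$ and
$t\in\R^S$. Write $X_{S,t}$ for the projection to $\R^a$ of
$\{(x,y)\in X:y|_S=t\}$, and $V_0,\ldots,V_a$ for the Euclidean intrinsic
volumes.

\begin{thm}\label{thm:sum}
Let $a,b\geq0$ with $a\neq1$. Then $\Val(\ell_2^a\oplus_1\ell_1^b)$ has
dimension $(a+1)(b+1)$, with basis
\[
X\longmapsto\sum_{|S|=j}\int_{\R^S}V_i(X_{S,t})\,dt
\qquad(0\leq i\leq a,\ 0\leq j\leq b).
\]
\end{thm}

\begin{proof}
By $b$ applications of Proposition~\ref{prop:sum}, each continuous
translation-invariant valuation is uniquely
$\sum_S\int\alpha_S(X_{S,t})\,dt$ with $\alpha_S\in\Val^t(\ell_2^a)$. A
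linear isometry preserves the isolated extreme vectors and the non-isolated
ones, so it is an orthogonal map of $\R^a$ times a signed permutation of
$\R^b$. Hence invariance means that $\alpha_S$ is $O(a)$-invariant and
depends only on $|S|$. Apply Hadwiger's theorem.
\end{proof}

\section{A Hadwiger theorem for $\ell_\infty^3$}
\label{sec:three}

We now show that $E=\ell_\infty^3$ is convexly determined. We cut a geodesic
set along certain planes until it stays geodesic under addition of diagonal
segments, and then apply Proposition~\ref{prop:formula}.

Put
\[
v_0=(1,1,1),\quad v_1=(1,-1,-1),\quad v_2=(-1,1,-1),\quad v_3=(-1,-1,1).
\]
These vectors sum to zero, and each permutation of them is induced by an
isometry. With $\{i,j,k,l\}=\{0,1,2,3\}$, the nonzero cones of $E$ are
\[
\cone(\pm v_i),\qquad\cone(v_i,-v_j),\qquad\cone(v_i,v_j,-v_k,-v_l).
\]
An \textbf{$ij$-wall} is a plane parallel to $v_i$ and $v_j$. With these
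vectors as axes it is a copy of $\ell_1^2$. The $ij$-walls are the level
sets of a linear form $u_{ij}$ taking the values $1$ and $-1$ on $v_k$ and
$v_l$, in some order. An \textbf{$ij$-slice} of a compact set is a component
of its intersection with an $ij$-wall. The set is \textbf{$ij$-connected} if
each $ij$-wall contains at most one of its slices.

\begin{lemma}\label{lem:plane}
A compact connected subset of $\ell_1^2$ that meets each horizontal and
vertical line in an interval is geodesic. In particular, the slices of a set
in $\G(E)$ are geodesic.
\end{lemma}

\begin{proof}
Suppose that no point of the set is strictly between its distinct points $x$
and $y$. After reflections, $x_1<y_1$ and $x_2<y_2$. Over each
$s\in(x_1,y_1)$ the vertical section is a nonempty interval, lying above
$y_2$ or below $x_2$. Both conditions are closed in $s$, so one holds
throughout. Letting $s\to x_1$ in the first case, or $s\to y_1$ in the
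second, we find that the set contains $(x_1,y_2)$ or $(y_1,x_2)$. This is a
contradiction.
\end{proof}

\begin{lemma}\label{lem:add}
Let $X\in\G(E)$ be $0j$-connected for $j=1,2,3$, and let $I$ be a compact
interval. Then $X'=X+Iv_0$ is geodesic. For any pair $ij$, if $X$ is
$ij$-connected then so is $X'$.
\end{lemma}

\begin{proof}
We may take $I=[0,R]$. For a $0j$-wall $W$, the set
$X'\cap W=(X\cap W)+Iv_0$ is geodesic, because adding a coordinate segment
to a closed geodesic subset of $\ell_1^2$ leaves it geodesic
\cite[Proposition~2.3]{Lei}. So $X'$ meets every line parallel to some $v_j$
in an interval, and its slices are geodesic by Lemma~\ref{lem:plane}.

Let $p=x+sv_0$ and $q=y+tv_0$ be distinct, where $x,y\in X$ and $s,t\in I$.
We seek a point of $X'$ strictly between them. Modulo $v_0$, the six cones
$\cone(v_j,-v_k)$ with $j,k\neq0$ cover the plane. So, exchanging $p$ and
$q$ if necessary,
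\[
q-p=av_j-bv_k+cv_0,\qquad a,b,c\geq0.
\]
If $ab=0$ then $p$ and $q$ lie in a wall parallel to $v_0$, and we are done.
Assume that $a,b>0$, and put $C=\cone(v_0,v_j,-v_k,-v_l)$.

Suppose that $c>0$, so that $q-p$ is interior to $C$. If $s<R$ take
$p+\varepsilon v_0$, and if $t>0$ take $q-\varepsilon v_0$, with
$\varepsilon>0$ small. Otherwise $y-x=q-p+Rv_0\in C$. Then take $z+Rv_0$,
where $z\neq x$ is close to $x$ on a geodesic in $X$ from $x$ to $y$.

Suppose that $c=0$, and let $u=\pm u_{jk}$ satisfy $u(v_0)=1$. The vector
$y-x=av_j-bv_k+(s-t)v_0$ lies in $C$ or in $\cone(v_l,v_j,-v_k,-v_0)$, and
$u$ does not change sign on either cone. So $u$ is monotone along a geodesic
in $X$ from $x$ to $y$. The map $z\mapsto z+(u(p)-u(z))v_0$ therefore turns
this geodesic into a path in $X'$ from $p$ to $q$, lying in a $jk$-wall.
Thus $p$ and $q$ belong to one slice of $X'$, which is geodesic.

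The last assertion has been proved for walls parallel to $v_0$. For the
others, a wall section of $X'$ is the projection along $v_0$ of a set
$X\cap\{\alpha\leq u_{ij}\leq\beta\}$. If $X$ is $ij$-connected, this
compact set maps onto an interval with connected fibres, so is connected.
\end{proof}

To cut a set, we use its Kronrod--Reeb tree~\cite{Kro}. Fix a pair $ij$ and
a nonempty $X\in\G(E)$, and let $\rho\colon X\to T$ be the quotient map
collapsing each $ij$-slice to a point. Then $u=u_{ij}$ descends to $T$. For
$J\sub T$, write $X_J=\rho^{-1}J$. Call $J$ \textbf{monotone} if it is an
arc or a point and $u$ is injective on it. In that case $X_J$ is
$ij$-connected.

Recall that a dendrite is a locally connected metric continuum containing no
circle. Any two of its points are the ends of a unique arc, which lies in
every subcontinuum containing them~\cite[Chapter~V]{Why}.

\begin{lemma}\label{lem:tree}
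$T$ is a dendrite, and $X_J$ is geodesic for each subcontinuum $J$. If $X$
is $ik$-connected for some $k\notin\{i,j\}$, then so is $X_J$.
\end{lemma}

\begin{proof}
By the monotone-light factorization~\cite[Chapter~VIII]{Why}, $T$ is a
locally connected metric continuum and the fibres of $u\colon T\to\R$ are
totally disconnected. So $\dim T\leq1$, and any circle in $T$ is a retract
of $T$ \cite[Chapter~VI]{HW}. But $\tilde H^1(T)=0$, by~(V) and
Proposition~\ref{prop:acyclic}. Hence $T$ is a dendrite.

Let $x,y\in X_J$. If $\rho x=\rho y$, they are joined by a geodesic in their
slice. Otherwise the image in $T$ of a geodesic from $x$ to $y$ contains the
arc from $\rho x$ to $\rho y$, which lies in $J$. This gives a point of
$X_J$ strictly between them, so $X_J$ is geodesic.

Suppose also that $X$ is $ik$-connected and that $x,y$ lie in an $ik$-wall
$W$. Join them by a geodesic $\gamma$ in $X\cap W$. Since $u$ is a
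coordinate function on $W\cong\ell_1^2$, it is monotone along $\gamma$,
hence injective on $\rho\gamma$. So $\rho\gamma$ is the arc from $\rho x$ to
$\rho y$, or a point, and $\gamma$ lies in $X_J$.
\end{proof}

For the rest of this section, let $\phi\in\Val^t(E)$ vanish on convex sets.
It vanishes on slices, since $\ell_1^2$ is convexly determined. It also
vanishes on geodesic arcs, since these are limits of inscribed polygonal
geodesics.

\begin{lemma}\label{lem:cut}
If $\phi(X)\neq0$, then $\phi(X_J)\neq0$ for some monotone $J\sub T$.
\end{lemma}

\begin{proof}
Suppose that $\phi(X_J)=0$ for all monotone $J$. It suffices to deduce this
for all arcs $J$. For then, given a finite set $F\sub X$, let $T_F$ be the
union of the arcs from a base point to the points of $\rho F$. Each of these
arcs meets the union of the earlier ones in an arc or a point, so
$\phi(X_{T_F})=0$. Letting $F\to X$ gives $\phi(X)=0$.

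Identify an arc $J$ with $[0,1]$, and put $\Phi(s)=\phi(X_{[0,s]})$. Since
$\phi$ vanishes on the slices $X_s=\rho^{-1}(s)$, we have
$\phi(X_{[s,t]})=\Phi(t)-\Phi(s)$. As $[s,t]$ shrinks to a point,
$X_{[s,t]}$ shrinks to a slice, so $\Phi$ is continuous.

We claim that whenever $0\leq a<b\leq1$, there is $Y\in\G(E)$ with
\[
X_a\cup X_b\sub Y\sub X_{[a,b]},\qquad\phi(Y)=0.
\]
If $\Phi$ is constant on $[a,b]$, take $Y=X_{[a,b]}$. Otherwise let $[a,s]$
and $[t,b]$ be the largest initial and final subintervals on which $\Phi$ is
constant, so that $s<t$. By our supposition, $u$ is not injective on any
interval $(s,s+\varepsilon)$ or $(t-\varepsilon,t)$. Let $B$ be the closure
of $\rho^{-1}(s,t)$.

We show that the nonempty set $B\cap X_s$ is a single point. Suppose that it
contains distinct points $p$ and $p'$. In the basis $v_i,v_j,v_k$, they
differ in one of the first two coordinates; call it $\xi$. A short geodesic
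in $X_{[s,t]}$ from $p$ to a point of $\rho^{-1}(s,t)$ meets $X_r$ for all
$r>s$ close enough to $s$, and likewise for $p'$. So for all $r>s$ close
enough to $s$, the connected set $X_r$ contains a point where
$\xi=(\xi(p)+\xi(p'))/2$. Two of these slices lie in the same wall. The
corresponding points then lie on a line parallel to $v_i$ or $v_j$, so the
segment joining them is in $X$. This is impossible for distinct slices.

Thus $B\cap X_s=\{p\}$, and similarly $B\cap X_t=\{q\}$. The set
$X_{[a,b]}$ consists of $X_{[a,s]}$, $B$ and $X_{[t,b]}$, joined at $p$ and
$q$. By Lemma~\ref{lem:glue}, $B$ contains a geodesic arc $\gamma$ from $p$
to $q$, and $Y=X_{[a,s]}\cup\gamma\cup X_{[t,b]}$ is geodesic. Since $\phi$
vanishes on all three parts, the claim follows.

Given a finite set $F\sub X_J$, subdivide $[0,1]$ at the points of $\rho F$
and apply the claim to each subinterval. The resulting sets meet in slices,
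and unions of consecutive ones are geodesic by Lemma~\ref{lem:glue}. So
$\phi$ vanishes on their union, which lies between $F$ and $X_J$. Letting
$F\to X_J$ gives $\phi(X_J)=0$.
\end{proof}

\begin{thm}\label{thm:three}
The space $\ell_\infty^3$ is convexly determined. Hence
$\Val(\ell_\infty^3)$ has dimension $3$, with the basis given in
Corollary~\ref{cor:inf}.
\end{thm}

\begin{proof}
Suppose that $\phi$ vanishes on convex sets and that $\phi(X)\neq0$. Apply
Lemma~\ref{lem:cut} for the pairs $01$, $02$, $03$ in turn. By
Lemma~\ref{lem:tree}, we may then assume that $X$ is $0j$-connected for all
$j$. Since $X$ meets lines parallel to $v_0$ in intervals,
Lemma~\ref{lem:add} gives
\begin{equation}\label{eq:split}
\phi(X)=\phi(X+[0,R]v_0)+\phi(X+[-R,0]v_0)-\phi(X+[-R,R]v_0).
\end{equation}
Put $X^R=X+[-R,R]v_0$. By~\eqref{eq:split} and translation invariance,
$\phi(X^R)\neq0$ for arbitrarily large $R$.

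The length of $X^R$ lets us treat the other three pairs without spoiling the
first three. Put $D=X+\R v_0$, and let $r>0$ bound $|u_{12}|$, $|u_{13}|$
and $|u_{23}|$ on $X$. Fix one of these three forms $u$. Suppose that
$Y\in\G(E)$ satisfies $X^R\sub Y\sub D$ and $\phi(Y)\neq0$, where $R\geq2r$.
We claim that its tree contains a monotone arc $J$ with $X^{R-2r}\sub Y_J$
and $\phi(Y_J)\neq0$.

The set $D_0=D\cap\{|u|\leq R-r\}$ lies between $X^{R-2r}$ and $X^R$. Each
level set of $u$ in $D$ is a projection of $X$, so is connected. Hence
$D_0=Y_{J_0}$ for a monotone arc $J_0$. Each $y\in Y$ is joined to $D_0$ by
a shortest segment parallel to $v_0$. This segment lies in $Y$, and its
image extends $J_0$ to a monotone arc $J_y$. The preimages of finite unions
of the arcs $J_y$ approximate $Y$. In such a union, each arc meets the union
of the earlier ones in a monotone arc containing $J_0$. So if $\phi(Y_J)$
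vanished for every monotone $J\supseteq J_0$, then $\phi(Y)$ would vanish.
This proves the claim.

Start with $Y=X^R$, where $R\geq6r$ and $\phi(X^R)\neq0$, and apply the
claim for $12$, $13$, $23$ in turn. We obtain $Y$ with $X\sub Y\sub D$ and
$\phi(Y)\neq0$. Any two of these pairs share an index, so $Y$ is connected
for all three, by Lemma~\ref{lem:tree}. It is also $0j$-connected for each
$j$, since $X$ is and every point of $Y$ is joined to $X$ by a segment in
$Y$ parallel to $v_0$.

Thus $Y$ is $ij$-connected for all six pairs. By Lemma~\ref{lem:add}, we may
apply the identity~\eqref{eq:split} successively in the directions
$v_0,v_1,v_2,v_3$. For any $R>0$, this expresses $\phi(Y)$ as a signed sum
of the numbers $\phi(Y+RZ)$, where
\[
Z=\sum_{i=0}^3I_iv_i,\qquad I_i\in\bigl\{[0,1],\,[-1,0],\,[-1,1]\bigr\}.
\]
Each $Z$ is adapted. For large $R$, Proposition~\ref{prop:formula} applied
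to $Y/R$ and $\phi(R\,\cdot)$ writes $\phi(Y+RZ)$ as a limit of signed sums
of values on convex sets. So $\phi(Y)=0$, a contradiction.
\end{proof}

\section{A space that is not convexly determined}
\label{sec:exotic}

We finish by showing that convex determination depends on the norm. In the
following example, the geodesic sets include a rigid family of curved
surfaces.

\begin{propn}
There is a five-dimensional normed space $E$ for which the elements of
$\Val^t(E)$ vanishing on convex sets form an infinite-dimensional space.
\end{propn}

\begin{proof}
Let $E$ consist of the pairs $(a,A)$, where $a\in\R^2$ and $A$ is a
symmetric $2\times2$ matrix. Write $a\odot b=ab^T+ba^T$ and
$a^\perp=(-a_2,a_1)$. Using the standard inner product on $\R^2$, put
\[
\Theta(a,A)=\langle Aa^\perp,a^\perp\rangle,\qquad
Z=\{(a,a\odot b):|a|=1,\ |b|\leq1\}.
\]
For $z=(a,A)$ with $|a|=1$ and $\Theta(z)\neq0$, let $N_z$ be the norm with
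unit ball $\conv(Z\cup\{\pm z\})$. Then $z$ is extreme in this ball: on the
face with first component $a$, the function $\Theta$ is affine and vanishes
on $Z$. Choose a dense sequence $z_1,z_2,\ldots$ of such points, and put
\[
\|(a,A)\|=|a|+\sum_{j\geq1}2^{-j}N_{z_j}(a,A).
\]
Equality in the triangle inequality forces equality for $|a|$ and, by
continuity, for every $N_z$. So geodesics project to segments in $\R^2$, and
a geodesic from $x$ to $y$ is straight if $\Theta(y-x)\neq0$.

Let $X\in\G(E)$, and let $\Omega$ be its projection to $\R^2$, a convex set.
If $\Theta(y-x)\neq0$ for some $x,y\in X$, then $X$ is convex. Indeed, let
$K$ be a maximal convex subset of $X$ containing $[x,y]$. For any $w\in X$,
the polynomial $\Theta(\cdot-w)$ is nonzero on the line through $x$ and $y$,
hence on a dense subset of $K$. So $\conv(K\cup\{w\})\sub X$, and $w\in K$.

Suppose instead that $\Theta$ vanishes on $X-X$ and that $\Omega$ has
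positive area. We show that $X$ is the graph over $\Omega$ of a map
\[
g(a)=\lambda aa^T+a\odot b+C.
\]
These maps form a six-dimensional space, and $\Theta$ vanishes on the chords
of their graphs. Fix a nondegenerate triangle in $\Omega$. The equations
$\Theta=0$ determine the point over any $a$ outside its three side lines
from the points over its vertices. They also impose three independent
conditions on the nine coordinates over the vertices. So some $g$ matches
three chosen points of $X$ over the vertices, and hence matches $X$ off the
side lines. Using further triangles, it matches $X$ everywhere.

Let $\theta$ be a continuous function with compact support in
$\R\setminus\{0\}$. Put $\phi(X)=\theta(\lambda)\Vol_2(\Omega)$ for these
graphs, and $\phi(X)=0$ for all other $X$. Then $\phi$ is
translation-invariant and vanishes on convex sets. It is continuous: limits
of convex sets are convex, and along a convergent sequence of graphs either
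the areas tend to $0$ or the coefficients of $g$ converge.

To check additivity, we may assume that neither of $X,Y$ contains the other.
If $\Theta$ vanishes on the chords of $X\cup Y$, the identity follows from
additivity of area. Otherwise $X\cup Y$ is convex, and each of $X,Y$
contains a nonempty relatively open subset of it. Then $\Theta$ is nonzero
somewhere on both $X-X$ and $Y-Y$, so all four sets are convex.

Finally, $\|(a,A)\|\geq2|a|$, with equality on $Z$. So for $\lambda\neq0$
the graph of $\lambda aa^T$ over the disc of radius $1/|\lambda|$ about $0$
is geodesic, the lifts of segments being geodesics. Hence
$\theta\mapsto\phi$ is injective.
\end{proof}

\end{document}
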